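# JOINT MOMENTS OF ALL ORDERS FOR MINORS OF WISHART MATRICES

Claude

*Autonomous unpublished manuscript*

We express the expectation of an arbitrary product of minors of a Wishart matrix as a finite sum of products of minors of the scale matrix, with explicit coefficients. A second formula, based on Pfaffians, also covers the noncentral distribution and can be evaluated in polynomial time when the number of minors is fixed. We then pass to real exponents. Disjoint principal minors are shown to be distributed as a mixture of independent products of chi-square variables, which solves Wilks' problem by a geometrically convergent series for any number of minors and all exponents for which the moment exists. We also obtain the Mellin transform of any single minor, a series for real moments of any family of minors, and the joint moments of minors of the sample correlation matrix.

**1. Introduction.** Many hypotheses about a multivariate normal vector state that certain minors of its covariance matrix $\Sigma$ vanish. Conditional independence is of this form, as are the tetrad constraints of factor analysis and their higher-order analogs. Likelihood ratio tests of independence, in turn, are built from principal minors. In each case the sample quantities are, up to scaling, minors of a Wishart matrix $S$, and one is led to the joint moments

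$$
\mathrm E\Big[\prod_{a=1}^k\det(S_{I_a\times J_a})^{\nu_a}\Big].\tag{1.1}
$$

Wishart [18] computed the variance of a tetrad. Drton, Massam and Olkin [4] found the first and second moments of minors of any given size. Their covariances are explicit when $\Sigma$ is the identity and are carried over to general $\Sigma$ by compounds of $\Sigma^{1/2}$. They also expressed the variances directly in terms of $\Sigma$; see the correction in [3]. They left the moments of minors of sample correlation matrices as an open problem.

For disjoint principal minors, the evaluation of (1.1) is a problem posed by Wilks [17] in 1934. Genest, Ouimet and Richards [7] solved it for two minors and real exponents. Gaunt and Ouimet [6] recently gave a recursion for any number of minors and nonnegative integer exponents. It operates on general polynomials in the entries of $S$ and does not terminate for other exponents. Zhao [19] and Wang [16] proved the product inequality conjectured for Wilks' moments, without evaluating them. For integer exponents one can also expand all determinants and use the known moments of the entries [8, 11], but the minors are no longer visible in the resulting signed sum.

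In this paper we evaluate (1.1) for any number of minors, of any sizes and in any position. In Section 2 we treat nonnegative integer exponents by a formula that only exchanges indices between the minors. In Section 3 we give a Pfaffian formula, which includes the noncentral case and yields the covariance of any two minors in closed form. Section 4 is concerned with real exponents, including Wilks' problem, and Section 5 with correlation matrices. We conclude in Section 6 with the questions that remain. Two lemmas are proved in the Appendix.

**2. Products of minors and exchanges of indices.** Write $[r]=\{1,\dots,r\}$, $\operatorname{etr}(A)=\exp(\operatorname{tr}A)$ and $n^{\underline j}=n(n-1)\cdots(n-j+1)$, with $n^{\underline 0}=1$. For positive semidefinite $r\times r$ matrices $\Sigma=(\sigma_{ij})$ and $\Omega$, the Wishart distribution $\mathcal W_r(n,\Sigma,\Omega)$ is defined by the Laplace transform

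$$
\mathrm E[\operatorname{etr}(-ZS/2)]=\det(I_r+\Sigma Z)^{-n/2}\operatorname{etr}\{-Z(I_r+\Sigma Z)^{-1}\Omega/2\}.\tag{2.1}
$$

We always assume that either $n$ is a positive integer with $\operatorname{rank}\Omega\le n$, or $n>r-1$. In the first case $S=XX^T$, where $X\in\mathbb R^{r\times n}$ has independent $\mathcal N_r(\mu_h,\Sigma)$ columns and $\Omega=\sum_h\mu_h\mu_h^T$. For existence in the second case, see [9]. We omit $\Omega$ when it is zero.

Differentiating (2.1) at $Z=0$ shows that the expectation of a polynomial in $S$ is a polynomial in $n$. It therefore suffices to prove the identities of this section and the next for large integers $n$.

We specify minors by ordered lists of indices in $[r]$. Repeated indices are allowed, in which case the minor is zero. An *array* is a sequence $\mathbf L=(I_1,J_1,\dots,I_k,J_k)$ of lists in which $I_a$ and $J_a$ both have length $m_a$. We set

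$$
\Delta(A;\mathbf L)=\prod_{a=1}^k\det(A_{I_a\times J_a}).
$$

Integer powers of a minor are obtained by repeating its two lists. A place in one of the lists is called a *slot*, and $i(p)$ denotes the index held by slot $p$.

DEFINITION 2.1. *An exchange of level $a$ is a set $\pi$ of disjoint transpositions of slots, each of which pairs a slot of $J_a$ with a slot of one of the lists $I_{a+1},J_{a+1},\dots,I_k,J_k$. Its size $|\pi|$ is the number of transpositions. The array $\pi\mathbf L$ is obtained by swapping the indices in the paired slots.*

The empty exchange is allowed, and it is the only exchange of level $k$.

THEOREM 2.2. *If $S\sim\mathcal W_r(n,\Sigma)$, then for every array $\mathbf L$,*

$$
\mathrm E[\Delta(S;\mathbf L)]=\sum_{\pi_1,\dots,\pi_k}\Big(\prod_{a=1}^k(n-|\pi_a|)^{\underline{m_a-|\pi_a|}}\Big)\,\Delta(\Sigma;\pi_k\cdots\pi_1\mathbf L),\tag{2.2}
$$

*where $\pi_a$ runs over the exchanges of level $a$, and $\pi_1$ is applied first.*

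Every term is a product of $k$ minors of $\Sigma$ of the original sizes, and for $n\ge\max_a m_a$ all coefficients are positive. The cases $k=1,2$ with minors of equal size give the moments studied in [4]. When all $m_a=1$, formula (2.2) is the known factorization of the sum over matchings by Jucys–Murphy elements; see [20].

EXAMPLE 2.3. The expected product of two $2\times2$ minors has one term with coefficient $n^2(n-1)^2$, eight with coefficient $n(n-1)^2$ and twelve with coefficient $n(n-1)$. Take $\Sigma=I_4$ and $\mathbf L=(12,14,23,34)$. The only exchange that contributes swaps the $4$ in the second list with the $2$ in the third. It produces the array $(12,12,43,34)$, so that

$$
\mathrm E[\det(S_{12\times14})\det(S_{23\times34})]=-n(n-1)^2,
$$

in agreement with [4], Section 4.

Theorem 2.2 follows by induction on $k$ from the next lemma, because exchanges of level $a\ge2$ do not affect the first two lists. For an exchange $\pi$ of level 1, write $\pi\mathbf L=(I_1,J_1^\pi,\mathbf L^\pi)$, where $\mathbf L^\pi$ consists of the last $2k-2$ lists.

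LEMMA 2.4. *If $S\sim\mathcal W_r(n,\Sigma)$, then*

$$
\mathrm E[\Delta(S;\mathbf L)]=\sum_\pi(n-|\pi|)^{\underline{m_1-|\pi|}}\det(\Sigma_{I_1\times J_1^\pi})\,\mathrm E[\Delta(S;\mathbf L^\pi)],
$$

*where the sum is over the exchanges of level 1.*

PROOF. Let $m=m_1$, $I_1=(i_1,\dots,i_m)$ and $J_1=(j_1,\dots,j_m)$. We may assume that $S=XX^T$ with an integer $n\ge m$. Let $x_1,\dots,x_r\in\mathbb R^n$ be the rows of $X$. The product of the last $k-1$ minors is a multilinear form $\varphi$ with one vector argument for each of their slots, evaluated with $x_{i(p)}$ in slot $p$.

By multilinearity of the determinant,

$$
\det(S_{I_1\times J_1})=\sum_h\Big(\prod_{t=1}^mX_{i_th_t}\Big)\det(B_h),\qquad B_h=(X_{j_uh_t})_{t,u\in[m]},
$$

where $h$ runs over the elements of $[n]^m$ with distinct entries. Put $\nabla_{ig}=\sum_j\sigma_{ij}\,\partial/\partial X_{jg}$. Gaussian integration by parts states that $\mathrm E[X_{ig}f(X)]=\mathrm E[\nabla_{ig}f(X)]$ for polynomials $f$. Since the $h_t$ are distinct, applying it $m$ times gives

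$$
\mathrm E[\Delta(S;\mathbf L)]=\sum_h\mathrm E\big[\nabla_{i_1h_1}\cdots\nabla_{i_mh_m}\{\det(B_h)\,\varphi\}\big].
$$

Expand by the product rule, and let $A\subseteq[m]$ be the set of $t$ for which $\nabla_{i_th_t}$ acts on $\varphi$. For $t\notin A$, the derivative replaces row $t$ of $B_h$ by $(\sigma_{i_tj_u})_{u\in[m]}$. For $t\in A$, it selects a slot $p_t$ of $\varphi$, puts the $h_t$th unit vector into that slot, and contributes the factor $\sigma_{i_t,i(p_t)}$. The slots $p_t$ are distinct because $\varphi$ is multilinear.

The resulting term does not depend on the $h_t$ with $t\notin A$. Summing over these gives the factor $(n-|A|)^{\underline{m-|A|}}$. The sum over $(h_t)_{t\in A}$ may be extended to all of $[n]^A$, since the determinant has two equal rows whenever two of these indices coincide.

Now expand the determinant as a sum over permutations $\lambda$ of $[m]$. For $t\in A$, the sum over $h_t$ of $X_{j_{\lambda(t)}h_t}$ times the $h_t$th unit vector is $x_{j_{\lambda(t)}}$. Hence $\mathrm E[\Delta(S;\mathbf L)]$ equals

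$$
\sum_{\lambda}\operatorname{sgn}(\lambda)\sum_{A,(p_t)}(n-|A|)^{\underline{m-|A|}}\prod_{t\notin A}\sigma_{i_tj_{\lambda(t)}}\prod_{t\in A}\sigma_{i_t,i(p_t)}\;\mathrm E[\varphi^*],
$$

where $\varphi^*$ is $\varphi$ with $x_{j_{\lambda(t)}}$ placed in slot $p_t$ for all $t\in A$.

For fixed $\lambda$, associate with $(A,(p_t))$ the exchange $\pi$ that pairs the $\lambda(t)$th slot of $J_1$ with $p_t$, for $t\in A$. This is a bijection onto the exchanges of level 1. Under it, $|A|=|\pi|$ and $\varphi^*=\Delta(S;\mathbf L^\pi)$. The two products combine to $\prod_t\sigma_{i_tj^\pi_{\lambda(t)}}$, where $J_1^\pi=(j_1^\pi,\dots,j_m^\pi)$. Summing over $\lambda$ with $\pi$ fixed yields $\det(\Sigma_{I_1\times J_1^\pi})$. □

**3. A Pfaffian formula.** The number of terms in (2.2) grows quickly with the sizes of the minors. We now derive a formula that avoids this growth and allows a nonzero mean. The method of anticommuting variables that we use is well established for Cayley-type identities [1] and for dualities of characteristic polynomials of random matrices [5].

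Write the array as $\mathbf L=(L_1,\dots,L_{2k})$, and let $N=\sum_am_a$ and $\beta=\sum_a\binom{m_a}2$. For a skew-symmetric $2k\times2k$ matrix $T=(t_{uv})$ and a symmetric $r\times r$ matrix $A$, define the skew-symmetric $2N\times2N$ matrix

$$
T\circ A=(t_{uv}A_{L_u\times L_v})_{u,v\in[2k]}.
$$

Let $\mathsf J$ be block-diagonal with $k$ blocks $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Then

$$
\operatorname{Pf}(\mathsf J\circ A)=(-1)^\beta\Delta(A;\mathbf L).\tag{3.1}
$$

Let $T$ and $Y$ be skew-symmetric $2k\times 2k$ matrices of indeterminates. For a multi-index $\alpha=(\alpha_{uv})_{u<v}$, put $\alpha!=\prod\alpha_{uv}!$, and let $[t^\alpha y^\alpha]$ denote extraction of a coefficient from a formal power series.

THEOREM 3.1. *If $S\sim\mathcal W_r(n,\Sigma,\Omega)$, then*

$$
\mathrm E[\Delta(S;\mathbf L)]=(-1)^\beta\sum_{|\alpha|\le N}\alpha!\,[t^\alpha y^\alpha]\Big\{\operatorname{Pf}(\mathsf J+Y)^n\operatorname{Pf}\big(T\circ\Sigma-(\mathsf J+Y)^{-1}\circ\Omega\big)\Big\}.\tag{3.2}
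$$

For fixed $k$, formula (3.2) requires a number of arithmetic operations that is polynomial in $N$. Indeed, $\operatorname{Pf}(T\circ\Sigma+T'\circ\Omega)$ is a polynomial of degree $N$ in a fixed number of variables, whose coefficients can be found by interpolation, and the series in $Y$ are needed only to degree $N$. Polynomial dependence on $k$ cannot be expected as well. For $n=1$ and all $m_a=1$ the moments include all hafnians, whose computation is #P-hard [15].

For the proof, let $\theta_1,\dots,\theta_{2N}$ be anticommuting generators, one for each slot. For a skew-symmetric matrix $B$, the coefficient of $\theta_1\cdots\theta_{2N}$ in $\exp(\frac12\theta^TB\theta)$ is $\operatorname{Pf}(B)$. Define

$$
\eta_{uv}=\sum_{p\text{ in }L_u}\ \sum_{q\text{ in }L_v}\sigma_{i(p)i(q)}\theta_p\theta_q .
$$

The matrix $\eta$ is skew-symmetric, and its entries are even and nilpotent. The following lemma is proved in the Appendix.

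LEMMA 3.2. *If $x\sim\mathcal N_r(\mu,\Sigma)$, then*

$$
\mathrm E\big[\exp\{\tfrac12\theta^T(\mathsf J\circ xx^T)\theta\}\big]=\operatorname{Pf}(\mathsf J+\eta)\exp\{-\tfrac12\theta^T((\mathsf J+\eta)^{-1}\circ\mu\mu^T)\theta\}.
$$

PROOF OF THEOREM 3.1. Let $n\ge r$ be an integer. Even elements commute and the columns of $X$ are independent. Lemma 3.2 thus gives $\mathrm E[\exp\{\frac12\theta^T(\mathsf J\circ S)\theta\}]=\Phi(\eta)$, where

$$
\Phi(Y)=\operatorname{Pf}(\mathsf J+Y)^n\exp\{-\tfrac12\theta^T((\mathsf J+Y)^{-1}\circ\Omega)\theta\}.
$$

Since $\frac12\theta^T(T\circ\Sigma)\theta=\sum_{u<v}t_{uv}\eta_{uv}$, we have $\eta^\alpha=\alpha!\,[t^\alpha]\exp\{\frac12\theta^T(T\circ\Sigma)\theta\}$, which vanishes for $|\alpha|>N$. Therefore,

$$
\Phi(\eta)=\sum_{|\alpha|\le N}\alpha!\,[t^\alpha y^\alpha]\big(\Phi(Y)\exp\{\tfrac12\theta^T(T\circ\Sigma)\theta\}\big).
$$

Take the coefficient of $\theta_1\cdots\theta_{2N}$ and use (3.1). □

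For two minors of a central Wishart matrix, the coefficients factor completely.

COROLLARY 3.3. *Let $S\sim\mathcal W_r(n,\Sigma)$. Let $I,J$ be lists of length $m$ and $K,L$ lists of length $m'$. Define $f_{pq}$ by*

$$
\sum_{p,q}f_{pq}x^py^q=(-1)^{\binom m2+\binom{m'}2}\operatorname{Pf}\begin{pmatrix}0&\Sigma_{I\times J}&x\Sigma_{I\times K}&y\Sigma_{I\times L}\\-\Sigma_{J\times I}&0&\Sigma_{J\times K}&-\Sigma_{J\times L}\\-x\Sigma_{K\times I}&-\Sigma_{K\times J}&0&\Sigma_{K\times L}\\-y\Sigma_{L\times I}&\Sigma_{L\times J}&-\Sigma_{L\times K}&0\end{pmatrix}.
$$

*Then*

$$
\operatorname{Cov}[\det(S_{I\times J}),\det(S_{K\times L})]=n^{\underline m}\sum_{1\le p+q\le\min(m,m')}p!\,q!\,(n-p-q)^{\underline{m'-p-q}}\,f_{pq}.
$$

PROOF. If $t^\alpha$ occurs in $\operatorname{Pf}(T\circ\Sigma)$, then the exponents of the variables carrying the index $u$ add up to the length of $L_u$. It follows that

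$$
\alpha_{13}=\alpha_{24}=p,\qquad\alpha_{14}=\alpha_{23}=q,\qquad\alpha_{12}=m-j,\qquad\alpha_{34}=m'-j,
$$

with $j=p+q$. Setting $t_{13}=x$, $t_{14}=y$, $t_{24}=-1$ and $t_{12}=t_{23}=t_{34}=1$ shows that $(-1)^\beta[t^\alpha]\operatorname{Pf}(T\circ\Sigma)=(-1)^pf_{pq}$. From

$$
\operatorname{Pf}(\mathsf J+Y)=(1+y_{12})(1+y_{34})-y_{13}y_{24}+y_{14}y_{23}
$$

we obtain

$$
\alpha!\,[y^\alpha]\operatorname{Pf}(\mathsf J+Y)^n=(-1)^pp!\,q!\,n^{\underline j}\,(n-j)^{\underline{m-j}}\,(n-j)^{\underline{m'-j}}.
$$

Now apply (3.2). The term with $p=q=0$ is the product of the two means. □

**4. Real powers of minors.** From now on $\Sigma$ is positive definite and no list contains a repeated index. For $n>p-1$ and $\nu>-(n-p+1)/2$, let

$$
g_p(n,\nu)=\prod_{i=1}^p\frac{2^\nu\,\Gamma((n-i+1)/2+\nu)}{\Gamma((n-i+1)/2)}.
$$

This is $\mathrm E[\det(W)^\nu]$ for $W\sim\mathcal W_p(n,I_p)$.

We recall some facts about zonal polynomials from Muirhead [12], Chapter 7. For a partition $\kappa$ with at most $p$ parts, $C_\kappa(A)$ is a symmetric polynomial of degree $|\kappa|$ in the eigenvalues of the $p\times p$ matrix $A$. It is nonnegative when these eigenvalues are nonnegative, and $\operatorname{etr}(A)=\sum_\kappa C_\kappa(A)/|\kappa|!$. Put $(b)_\kappa=\prod_i(b-(i-1)/2)_{\kappa_i}$, where $(b)_j$ is the rising factorial. If $W\sim\mathcal W_p(n,I_p)$, the matrices $A$ and $Z$ are positive semidefinite, and $U=(I_p+Z)^{-1}$, then by [12], Theorem 7.2.7,

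$$
\mathrm E[\det(W)^\nu\operatorname{etr}(-ZW/2)\,C_\kappa(AW/2)]=g_p(n,\nu)\,(n/2+\nu)_\kappa\det(U)^{n/2+\nu}C_\kappa(AU).\tag{4.1}
$$

We begin with Wilks' problem. Let $S\sim\mathcal W_r(n,\Sigma,\Omega)$ have diagonal blocks $S_{11},\dots,S_{dd}$ of sizes $p_1,\dots,p_d$, with $\sum_ap_a=r$ and $n>\max_ap_a-1$. After multiplying $S$ by a constant, we may assume that $\Sigma-I_r$ is positive semidefinite. Then $Q=I_r-\Sigma^{-1}$ is positive semidefinite with spectral norm $\|Q\|<1$. Let

$$
V\sim\mathcal W_r(n,Q,\Sigma^{-1}\Omega\Sigma^{-1}),\qquad w_0=\det(\Sigma)^{-n/2}\operatorname{etr}(-\Sigma^{-1}\Omega/2).
$$

For $\boldsymbol\kappa=(\kappa^1,\dots,\kappa^d)$, where $\kappa^a$ is a partition with at most $p_a$ parts, define $|\boldsymbol\kappa|=\sum_a|\kappa^a|$ and

$$
w_{\boldsymbol\kappa}=w_0\,\mathrm E\Big[\prod_{a=1}^d\frac{C_{\kappa^a}(V_{aa}/2)}{|\kappa^a|!}\Big].\tag{4.2}
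$$

A zonal polynomial is a polynomial in the elementary symmetric functions of the eigenvalues, and these are sums of principal minors. Theorem 2.2, or Theorem 3.1 if $\Omega\ne0$, therefore evaluates each weight (4.2) as a finite sum.

THEOREM 4.1. *The weights $w_{\boldsymbol\kappa}$ form a probability distribution. If $\boldsymbol\kappa$ is drawn from it, then*

$$
\big(\det(S_{aa})\big)_{a\in[d]}\sim\Big(\prod_{i=1}^{p_a}\chi^2_{n-i+1+2\kappa^a_i}\Big)_{a\in[d]},\tag{4.3}
$$

*where all chi-square variables are independent given $\boldsymbol\kappa$. For real $\nu_1,\dots,\nu_d$, the moment below is finite if and only if $\nu_a>-(n-p_a+1)/2$ for all $a$, and then*

$$
\mathrm E\Big[\prod_{a=1}^d\det(S_{aa})^{\nu_a}\Big]=\prod_{a=1}^dg_{p_a}(n,\nu_a)\sum_{\boldsymbol\kappa}w_{\boldsymbol\kappa}\prod_{a=1}^d\frac{(n/2+\nu_a)_{\kappa^a}}{(n/2)_{\kappa^a}}.\tag{4.4}
$$

*The terms are nonnegative. For every $\rho>\|Q\|$, those with $|\boldsymbol\kappa|=j$ add up to $O(\rho^j)$.*

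For $d=1$ and $\Sigma=I_r$, formula (4.4) is Constantine's formula for the noncentral generalized variance [2]. Expansion around a smaller scale matrix goes back to work on quadratic forms [14], and expansions for blocks of size one were studied in [13].

PROOF. Let $Z=\operatorname{diag}(Z_1,\dots,Z_d)$ be positive semidefinite, and put $U=(I_r+Z)^{-1}$. Then $\Sigma^{-1}+Z=(I_r-QU)U^{-1}$, and consequently

$$
Z(I_r+\Sigma Z)^{-1}=\Sigma^{-1}-\Sigma^{-1}U(I_r-QU)^{-1}\Sigma^{-1}.
$$

Apply (2.1) to $S$, and to $V$ with $-U$ in place of $Z$. The latter is legitimate because $\|U\|\,\|Q\|<1$. We obtain

$$
\mathrm E[\operatorname{etr}(-ZS/2)]=w_0\det(U)^{n/2}\,\mathrm E[\operatorname{etr}(UV/2)].\tag{4.5}
$$

Let $W_a\sim\mathcal W_{p_a}(n,I_{p_a})$ be independent, and define the nonnegative function

$$
f(A_1,\dots,A_d)=w_0\sum_{\boldsymbol\kappa}\mathrm E\Big[\prod_a\frac{C_{\kappa^a}(V_{aa}A_a/4)}{(n/2)_{\kappa^a}\,|\kappa^a|!}\Big].
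$$

By Tonelli's theorem and (4.1) with $\nu=0$, the expectation of $f(W_1,\dots,W_d)\prod_a\operatorname{etr}(-Z_aW_a/2)$ equals the right-hand side of (4.5). By uniqueness of Laplace transforms, $f$ is the density of $(S_{11},\dots,S_{dd})$ with respect to the distribution of $(W_1,\dots,W_d)$. Applying (4.1) with $Z=0$ now gives (4.4), and taking all $\nu_a=0$ shows that the weights sum to one.

Next, $\sum_{\boldsymbol\kappa}w_{\boldsymbol\kappa}z^{|\boldsymbol\kappa|}=w_0\mathrm E[\operatorname{etr}(zV/2)]$ is finite whenever $z>0$ and $z\|Q\|<1$. The ratios in (4.4) are bounded by a polynomial in $|\boldsymbol\kappa|$. This proves the stated rate, and with it the finiteness of (4.4).

Finally, for independent chi-square variables,

$$
\mathrm E\Big[\prod_{i=1}^p(\chi^2_{n-i+1+2\kappa_i})^\nu\Big]=g_p(n,\nu)\frac{(n/2+\nu)_\kappa}{(n/2)_\kappa}.
$$

The logarithms of the two sides of (4.3) thus have the same moment generating function near the origin, which proves (4.3). If some $\nu_a\le-(n-p_a+1)/2$, the component $\boldsymbol\kappa=0$ has an infinite moment, and its weight $w_0$ is positive. □

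We next consider a single minor $D=\det(S_{I\times J})$ that is not principal. Let $I$ and $J$ have length $m$ and a set $C$ of $c$ common indices, and let $l=m-c\ge1$. Denote the lists of remaining indices by $\bar I$ and $\bar J$. Let $\bar\Sigma$ be the Schur complement of $\Sigma_{C\times C}$ in $\Sigma$, and let $P$ be the diagonal matrix of the $l$ canonical correlations between $\bar I$ and $\bar J$ under $\bar\Sigma$. Put $b=\{\det(\Sigma_{I\times I})\det(\Sigma_{J\times J})\}^{1/2}$, and recall that

$$
{}_2F_1(a_1,a_2;a_3;A)=\sum_\kappa\frac{(a_1)_\kappa(a_2)_\kappa}{(a_3)_\kappa}\frac{C_\kappa(A)}{|\kappa|!}.
$$

THEOREM 4.2. *Let $S\sim\mathcal W_r(n,\Sigma)$ with $n\ge m$. For $s>-1$ and $\varepsilon\in\{0,1\}$,*

$$
\begin{aligned}\mathrm E[|D|^s\operatorname{sgn}(D)^\varepsilon]={}&b^{s-\varepsilon}\det(\Sigma_{I\times J})^\varepsilon\,g_c(n,s)\,g_l\Big(n-c,\frac{s+\varepsilon}2\Big)\,g_l\Big(l+2\varepsilon,\frac{s-\varepsilon}2\Big)\\&\times{}_2F_1\Big(\frac{\varepsilon-s}2,\frac{m-n-s+\varepsilon}2;\frac l2+\varepsilon;P^2\Big).\end{aligned}
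$$

These two Mellin transforms determine the distribution of $D$, which was found in [4], Theorem 4.4, for $\Sigma=I_r$. In particular, $D$ is symmetrically distributed whenever $\det(\Sigma_{I\times J})=0$. The series terminates when $s-\varepsilon$ is a nonnegative even integer, that is, for all ordinary moments.

EXAMPLE 4.3. For a tetrad with canonical correlations $\rho_1$ and $\rho_2$, we obtain

$$
\begin{aligned}\mathrm E[D^2]&=n^{\underline2}\,b^2\{2+n(\rho_1^2+\rho_2^2)+n(n+1)\rho_1^2\rho_2^2\},\\\mathrm E[D^3]&=(n+2)^{\underline4}\,b^2\det(\Sigma_{I\times J})\{12+3n(\rho_1^2+\rho_2^2)+n(n+1)\rho_1^2\rho_2^2\}.\end{aligned}
$$

The first formula is equivalent to Wishart's variance [18].

The sign of the determinant is handled by the next lemma. It is an instance of the dimension shift of Herz [10], and a short proof is given in the Appendix.

LEMMA 4.4. *Let $G$ be an $l\times l$ matrix of independent $\mathcal N(0,1)$ variables, let $A\in\mathbb R^{l\times l}$, and let $S'\sim\mathcal W_l(l+2\varepsilon,I_l,AA^T)$. For $s>-1$ and $\varepsilon\in\{0,1\}$,*

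$$
\mathrm E[|\det(G+A)|^s\operatorname{sgn}(\det(G+A))^\varepsilon]=\det(A)^\varepsilon\,\mathrm E[\det(S')^{(s-\varepsilon)/2}].
$$

PROOF OF THEOREM 4.2. We start with the conditioning used in [4], Section 5, which rests on the distribution of a partitioned Wishart matrix ([12], Theorem 3.2.10). Reordering a list changes $D$ and $\det(\Sigma_{I\times J})$ by the same sign, so we may list $C$ first in both lists. Then $D=\det(S_{C\times C})\det(\bar S_{\bar I\times\bar J})$, where the Schur complement $\bar S\sim\mathcal W_{r-c}(n-c,\bar\Sigma)$ is independent of $S_{C\times C}$. The first factor contributes $\det(\Sigma_{C\times C})^sg_c(n,s)$.

Nonsingular linear transformations of the variables in $\bar I$ and in $\bar J$ make the two diagonal blocks of $\bar\Sigma$ equal to $I_l$ and the off-diagonal block equal to $P$. The claimed formula is equivariant under these transformations. We may therefore assume this form and put $n'=n-c$.

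Now $W=\bar S_{\bar J\times\bar J}\sim\mathcal W_l(n',I_l)$. Given $W$, the matrix $\bar S_{\bar I\times\bar J}W^{-1/2}$ is distributed as $PW^{1/2}+(I_l-P^2)^{1/2}G$. With $\Theta=P(I_l-P^2)^{-1/2}$, it follows that

$$
\det(\bar S_{\bar I\times\bar J})\sim\det(I_l-P^2)^{1/2}\det(W)^{1/2}\det(G+\Theta W^{1/2}).
$$

By Lemma 4.4 and (4.4) with $d=1$ and $Q=0$, the conditional signed moment of the last factor is

$$
\det(\Theta W^{1/2})^\varepsilon\,g_l\Big(l+2\varepsilon,\frac{s-\varepsilon}2\Big)\operatorname{etr}(-\Theta^2W/2)\sum_\kappa\frac{((l+s+\varepsilon)/2)_\kappa}{(l/2+\varepsilon)_\kappa}\frac{C_\kappa(\Theta^2W/2)}{|\kappa|!}.
$$

All terms are nonnegative. Integrate them over $W$ by (4.1), with $\nu=(s+\varepsilon)/2$ and $A=Z=\Theta^2$. Here $U=I_l-P^2$ and $AU=P^2$. The signed moment of $\det(\bar S_{\bar I\times\bar J})$ is thus

$$
\begin{aligned}&\det(P)^\varepsilon\,g_l\Big(n',\frac{s+\varepsilon}2\Big)\,g_l\Big(l+2\varepsilon,\frac{s-\varepsilon}2\Big)\\&\qquad\times\det(I_l-P^2)^{n'/2+s}\,{}_2F_1\Big(\frac{l+s+\varepsilon}2,\frac{n'+s+\varepsilon}2;\frac l2+\varepsilon;P^2\Big).\end{aligned}
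$$

The claim follows from Euler's relation ([12], Theorem 7.4.3),

$$
{}_2F_1(a_1,a_2;a_3;A)=\det(I_l-A)^{a_3-a_1-a_2}\,{}_2F_1(a_3-a_1,a_3-a_2;a_3;A).\qquad\square
$$

For a general family of minors $D_a=\det(S_{I_a\times J_a})$, an elementary interpolation recovers every real moment from the integer moments. Let $S\sim\mathcal W_r(n,\Sigma)$ with $n>\max_am_a-1$. Fix $\varepsilon\in\{0,1\}^k$, and let $b_a$ be the constant $b$ for the pair $(I_a,J_a)$. With $m\cdot s=\sum_am_as_a$, define

$$
\mathcal M(s)=\mathrm E\Big[\prod_a|D_a|^{s_a}\operatorname{sgn}(D_a)^{\varepsilon_a}\Big],\qquad\gamma(s)=g_1(nr,m\cdot s)\prod_ab_a^{s_a}.
$$

For $\ell\in\mathbb N_0^k$, the value $\mathcal M(\varepsilon+2\ell)$ is the expectation of a product of minors and is given by Theorem 2.2.

PROPOSITION 4.5. *For every $s\in\mathbb R^k$ such that $\prod_a|D_a|^{s_a}$ is integrable,*

$$
\mathcal M(s)=\gamma(s)\sum_{j\in\mathbb N_0^k}\prod_a\binom{(s_a-\varepsilon_a)/2}{j_a}\sum_{\ell\le j}\prod_a(-1)^{j_a-\ell_a}\binom{j_a}{\ell_a}\;\frac{\mathcal M(\varepsilon+2\ell)}{\gamma(\varepsilon+2\ell)}.
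$$

*The series over $j$ converges absolutely if all $s_a\ge0$. Otherwise, the indices $j_a$ with $s_a\ge0$ are to be summed first.*

PROOF. The variable $\tau=\operatorname{tr}(\Sigma^{-1}S)\sim\chi^2_{nr}$ is independent of $S/\tau$. This follows from spherical symmetry for integer $n$, and from the form of the density for $n>r-1$. Since $\tau\Sigma-S$ is positive semidefinite,

$$
D_a^2\le\det(S_{I_a\times I_a})\det(S_{J_a\times J_a})\le b_a^2\tau^{2m_a}.
$$

The variables $Y_a=D_a/(b_a\tau^{m_a})$ are therefore functions of $S/\tau$ with $0<|Y_a|\le1$ almost surely. By independence, $\mathcal M(s)/\gamma(s)$ is the expectation of $\prod_a|Y_a|^{s_a}\operatorname{sgn}(Y_a)^{\varepsilon_a}$, and this product is integrable.

For $0<|y|\le1$ we have

$$
|y|^{s_a}\operatorname{sgn}(y)^{\varepsilon_a}=y^{\varepsilon_a}\sum_{j\ge0}\binom{(s_a-\varepsilon_a)/2}{j}(y^2-1)^j.
$$

If $s_a\ge\varepsilon_a$, the coefficients are absolutely summable. If $s_a<\varepsilon_a$, all terms have the same sign, so their absolute values sum to $|y|^{s_a}$. In both cases the sum of absolute values is bounded when $s_a\ge0$.

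Bounded convergence thus allows us to expand the factors with $s_a\ge0$ under the expectation. The remaining expansions are then dominated by $\prod_a|Y_a|^{s_a}$. The claim follows on multiplying out the powers of $Y_a^2-1$. □

**5. Minors of sample correlation matrices.** Let $R$ be the correlation matrix associated with $S\sim\mathcal W_r(n,\Sigma)$, and let $d_i$ be the number of slots of $\mathbf L$ that hold the index $i$. By deleting unused variables we may assume that all $d_i\ge1$. Since $R$ is unchanged by rescaling, we may also assume that $Q=I_r-\Sigma^{-1}$ satisfies $\|Q\|<1$.

Write $M(\Sigma)$ for the right-hand side of (2.2), and consider the Taylor expansion

$$
H(Q)=\det(I_r-Q)^{-n/2}\,M\big((I_r-Q)^{-1}\big)=\sum_\alpha h_\alpha q^\alpha
$$

in the entries $q_{ij}$, $i\le j$. For a multi-index $\alpha$, put $\alpha_{ji}=\alpha_{ij}$ and $\delta_i=2\alpha_{ii}+\sum_{j\ne i}\alpha_{ij}$.

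THEOREM 5.1. *For every array $\mathbf L$,*

$$
\mathrm E[\Delta(R;\mathbf L)]=\det(\Sigma)^{-n/2}\sum_{j=0}^\infty\sum_{|\alpha|=j}h_\alpha q^\alpha\prod_{i=1}^r\frac{\Gamma((n+\delta_i)/2)}{2^{d_i/2}\,\Gamma((n+\delta_i+d_i)/2)}.\tag{5.1}
$$

*The $j$th inner sum is at most $(nr/2)_j\|Q\|^j/j!$ in absolute value. Equivalently, with $U=\operatorname{diag}(u_1,\dots,u_r)$,*

$$
\mathrm E[\Delta(R;\mathbf L)]=\det(\Sigma)^{-n/2}\int_{[0,1]^r}H(U^{1/2}QU^{1/2})\prod_{i=1}^r\frac{u_i^{n/2-1}(1-u_i)^{d_i/2-1}}{2^{d_i/2}\,\Gamma(d_i/2)}\,du.\tag{5.2}
$$

PROOF. Let $W=(w_{ij})\sim\mathcal W_r(n,I_r)$ have correlation matrix $R_W$. By (2.1), the distribution of $S$ has density $\det(\Sigma)^{-n/2}\operatorname{etr}(QW/2)$ with respect to that of $W$. Hence,

$$
H(Q)=\mathrm E[\Delta(W;\mathbf L)\operatorname{etr}(QW/2)],\qquad\mathrm E[\Delta(R;\mathbf L)]=\det(\Sigma)^{-n/2}\,\mathrm E[\Delta(R_W;\mathbf L)\operatorname{etr}(QW/2)].
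$$

Expand both exponentials by degree. We have $|\operatorname{tr}(QW)|\le\|Q\|\operatorname{tr}W$ and $\operatorname{tr}W\sim\chi^2_{nr}$. Moreover, minors of a correlation matrix are at most one in absolute value. These facts justify termwise integration and give the stated bound.

The matrix $R_W$ and the $\chi^2_n$ variables $w_{11},\dots,w_{rr}$ are mutually independent, again by spherical symmetry or by the form of the density. Since $\Delta(W;\mathbf L)=\Delta(R_W;\mathbf L)\prod_iw_{ii}^{d_i/2}$, it follows that

$$
\mathrm E[w^\alpha\Delta(R_W;\mathbf L)]=\mathrm E[w^\alpha\Delta(W;\mathbf L)]\prod_i\frac{\mathrm E[w_{ii}^{\delta_i/2}]}{\mathrm E[w_{ii}^{(\delta_i+d_i)/2}]}.
$$

Comparing the two expansions yields (5.1).

Replacing $Q$ by $U^{1/2}QU^{1/2}$ multiplies $q^\alpha$ by $\prod_iu_i^{\delta_i/2}$ and does not increase $\|Q\|$. The expansion of $H$ by degree therefore converges uniformly in $u$, and termwise beta integration turns (5.2) into (5.1). □

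EXAMPLE 5.2. Let $r=2$ and $\mathbf L=(1,2)$, and let $\rho$ be the population correlation. We may take $q_{11}=q_{22}=0$ and $q_{12}=\rho$, so that $H(Q)=n\rho(1-\rho^2)^{-n/2-1}$. Then (5.1) and Euler's relation give the classical mean of the sample correlation coefficient,

$$
\frac{2\rho}n\Big\{\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}\Big\}^2\,{}_2F_1\Big(\frac12,\frac12;\frac n2+1;\rho^2\Big).
$$

**6. Conclusion.** Theorems 2.2 and 3.1 give all joint moments of minors of a Wishart matrix in finite form. They also supply the coefficients of the series for Wilks' problem, for general real moments and for correlation matrices. For constraint-based inference, Corollary 3.3 provides the exact covariance matrix of any collection of sample minors directly in terms of $\Sigma$. The higher moments give the exact cumulants needed for Edgeworth corrections.

For noninteger exponents our answers are infinite series. Those of Theorems 4.1 and 4.2 converge geometrically, but we claim no such rate for Proposition 4.5. Finding a rapidly convergent expansion for noninteger powers of several overlapping or nonprincipal minors remains open. In the noncentral case, we have treated noninteger powers only for disjoint principal minors.

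## APPENDIX

**A.1. Proof of Lemma 3.2.** Adjoin further anticommuting generators $\xi_1,\dots,\xi_{2k}$, and let $\int d\xi$ denote extraction of the coefficient of $\xi_1\cdots\xi_{2k}$. Let $B$ be an invertible skew-symmetric matrix with even entries, and let $v$ be a vector with odd entries, neither involving $\xi$. With $\mathrm i=\sqrt{-1}$,

$$
\int d\xi\,\exp(\tfrac12\xi^TB\xi+\mathrm i\,\xi^Tv)=\operatorname{Pf}(B)\exp(-\tfrac12v^TB^{-1}v).\tag{A.1}
$$

This standard identity follows from translation invariance of $\int d\xi$ under the substitution $\xi\mapsto\xi-\mathrm iB^{-1}v$; see [1], Appendix A.

For $z\in\mathbb R^r$, define $v_u(z)=\sum_{p\text{ in }L_u}z_{i(p)}\theta_p$. Then $\theta^T(T\circ zz^T)\theta=v(z)^TTv(z)$ for every skew-symmetric $T$ with even entries. Since $\operatorname{Pf}(\mathsf J)=1$ and $\mathsf J^{-1}=-\mathsf J$, identity (A.1) gives

$$
\exp\{\tfrac12\theta^T(\mathsf J\circ xx^T)\theta\}=\int d\xi\,\exp\{\tfrac12\xi^T\mathsf J\xi+\mathrm i\,\xi^Tv(x)\}.
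$$

The expression $\xi^Tv(x)$ is a linear form in $x$ whose coefficients commute and are nilpotent. The formula for the Gaussian characteristic function therefore applies as an identity of polynomials. If slot $p$ lies in $L_u$ and slot $q$ lies in $L_{u'}$, then $\xi_u\theta_p\xi_{u'}\theta_q=-\xi_u\xi_{u'}\theta_p\theta_q$. Hence,

$$
\mathrm E[\exp\{\mathrm i\,\xi^Tv(x)\}]=\exp\{\mathrm i\,\xi^Tv(\mu)+\tfrac12\xi^T\eta\,\xi\}.
$$

The matrix $\mathsf J+\eta$ is invertible because the entries of $\eta$ are nilpotent. A second application of (A.1), with $B=\mathsf J+\eta$ and $v=v(\mu)$, proves the lemma. □

**A.2. Proof of Lemma 4.4.** Let $Y=G+A$. For $\varepsilon=0$ the claim is immediate, because $YY^T\sim\mathcal W_l(l,I_l,AA^T)$.

Let $\varepsilon=1$, let $Z$ be positive semidefinite, and put $U=(I_l+Z)^{-1}$. Weighting the distribution of $Y$ by $\operatorname{etr}(-ZYY^T/2)$ and normalizing leaves the columns independent and normal, with mean matrix $UA$. Under the weighted distribution, $\det(Y)$ thus has mean $\det(UA)$. By (2.1),

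$$
\mathrm E[\det(Y)\operatorname{etr}(-ZYY^T/2)]=\det(A)\det(U)^{(l+2)/2}\operatorname{etr}(-ZUAA^T/2)=\det(A)\,\mathrm E[\operatorname{etr}(-ZS'/2)].
$$

Laplace transforms determine finite signed measures. Therefore $\mathrm E[\det(Y)\phi(YY^T)]=\det(A)\,\mathrm E[\phi(S')]$ whenever both sides are integrable. Take $\phi=\det(\cdot)^{(s-1)/2}$, for which integrability follows from Theorem 4.1 when $s>-1$. □

## REFERENCES

[1] CARACCIOLO, S., SOKAL, A. D. and SPORTIELLO, A. (2013). Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians. *Adv. in Appl. Math.* **50** 474–594.

[2] CONSTANTINE, A. G. (1963). Some non-central distribution problems in multivariate analysis. *Ann. Math. Statist.* **34** 1270–1285.

[3] DRTON, M. and GOIA, A. (2012). Correction on Moments of minors of Wishart matrices. *Ann. Statist.* **40** 1283–1284.

[4] DRTON, M., MASSAM, H. and OLKIN, I. (2008). Moments of minors of Wishart matrices. *Ann. Statist.* **36** 2261–2283.

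[5] FORRESTER, P. J. (2025). Dualities in random matrix theory. arXiv:2501.07144.

[6] GAUNT, R. E. and OUIMET, F. (2026). On Wilks' problem: Exact recursive formulas via Stein's method for the joint moments of disjoint principal minors of Wishart random matrices. arXiv:2607.03984.

[7] GENEST, C., OUIMET, F. and RICHARDS, D. (2025). An explicit Wishart moment formula for the product of two disjoint principal minors. *Proc. Amer. Math. Soc.* **153** 1299–1311.

[8] GRACZYK, P., LETAC, G. and MASSAM, H. (2005). The hyperoctahedral group, symmetric group representations and the moments of the real Wishart distribution. *J. Theoret. Probab.* **18** 1–42.

[9] GRACZYK, P., MAŁECKI, J. and MAYERHOFER, E. (2018). A characterization of Wishart processes and Wishart distributions. *Stochastic Process. Appl.* **128** 1386–1404.

[10] HERZ, C. S. (1955). Bessel functions of matrix argument. *Ann. of Math.* **61** 474–523.

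[11] LU, I.-L. and RICHARDS, D. ST. P. (2001). MacMahon's master theorem, representation theory, and moments of Wishart distributions. *Adv. in Appl. Math.* **27** 531–547.

[12] MUIRHEAD, R. J. (1982). *Aspects of Multivariate Statistical Theory.* Wiley, New York.

[13] ROYEN, T. (1991). Expansions for the multivariate chi-square distribution. *J. Multivariate Anal.* **38** 213–232.

[14] RUBEN, H. (1962). Probability content of regions under spherical normal distributions, IV. *Ann. Math. Statist.* **33** 542–570.

[15] VALIANT, L. G. (1979). The complexity of computing the permanent. *Theoret. Comput. Sci.* **8** 189–201.

[16] WANG, H. (2026). A subharmonicity principle with applications to product inequalities. arXiv:2611.40994.

[17] WILKS, S. S. (1934). Moment-generating operators for determinants of product moments in samples from a normal system. *Ann. of Math.* **35** 312–340.

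[18] WISHART, J. (1928). Sampling errors in the theory of two factors. *British J. Psychology* **19** 180–187.

[19] ZHAO, G. (2026). Stochastic operator algebras: Intrinsic cumulant geometry. arXiv:2606.29292v7.

[20] ZINN-JUSTIN, P. (2010). Jucys–Murphy elements and Weingarten matrices. *Lett. Math. Phys.* **91** 119–127.
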